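\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Fair Max-Min Diversification with Overlapping Colors\\ in Singly Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fair Max-Min Diversification (FMMD) asks for $k$ out of $n$ points of a metric space that
are as far apart as possible and meet lower and upper quotas on $m$ colors. We study the
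general version, in which a point may carry any set of colors. The best known algorithm,
due to Mahabadi, Narayanan and Sivashankar, is a $6$-approximation running in time
$2^{2^{O(m^2)}}\poly(n)$.

We remove one exponential from the dependence on $m$. We give a randomized
$3$-approximation running in time $2^{\poly(m,\log n)}$, and a randomized
$18$-approximation running in time $2^{\poly(m)}\poly(n)$. Under the Exponential Time
Hypothesis, exponential dependence on $m$ is needed for any approximation factor. We also
give a deterministic $3$-approximation running in time $2^{2^{O(m)}}\poly(n)$, which
improves both the factor and the running time of the previous algorithm. All three
algorithms meet every quota exactly.
\end{abstract}

\section{Introduction}

A summary of a data set should avoid near-duplicates, and it should represent each
relevant group in the right proportion. Fair Max-Min Diversification~\cite{MMM21} models
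the first demand by maximizing the smallest distance between selected points, and the
second by quotas on colors. The groups often overlap: an article has several topics, and a
person has several attributes.

Overlap makes the problem much harder. Deciding whether the quotas can be met at all
includes Exact Cover on a universe of size $m$. Under the Exponential Time
Hypothesis~\cite{IPZ01}, no approximation algorithm therefore runs in time
$2^{o(m)}\poly(n)$. Mahabadi, Narayanan and Sivashankar~\cite{MNS26} recently obtained the
first constant factor for overlapping colors with all quotas met exactly. Their running
time is doubly exponential in $m$, and they ask whether the dependence on $m$ or the
factor $6$ can be improved. We show that a singly exponential dependence suffices for a
constant factor, and that $6$ can be replaced by $3$.

\subsection{Problem Formulation}

The input is a set $X$ of $n$ points with a metric $d$. The \emph{diversity} $\diver(T)$
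of $T\subseteq X$ is the least distance between two distinct points of $T$, and $\OPT$ is
the largest diversity of a feasible set. An \emph{$\alpha$-approximation} returns a
feasible set of diversity at least $\OPT/\alpha$.

\paragraph{General case.}
Each point $p$ has a \emph{profile} $\sigma(p)\subseteq[m]$, its set of colors. We are
given $k$ and integers $0\le\ell_i\le u_i\le k$. A set is feasible if it has $k$ points
and, for every $i\in[m]$, between $\ell_i$ and $u_i$ of them have color $i$. We write
$\tau\le2^m$ for the number of distinct profiles. We assume that $k\ge2$ and that a
feasible set exists.

\paragraph{Exact quotas.}
This is the special case in which each point has one color and $\ell_i=u_i$. Here
$\tau\le m$.

\subsection{Our Results}

We prove three results for the general case.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Factor $3$, singly exponential in $m$ (Theorem~\ref{thm:quasi}).}
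There is a randomized $3$-approximation running in time $2^{\poly(m,\log n)}$.
\item \emph{Constant factor, singly exponential in $m$ and polynomial in $n$
(Theorem~\ref{thm:single}).}
There is a randomized $18$-approximation running in time $2^{\poly(m)}\poly(n)$.
\item \emph{Factor $3$, polynomial in $n$ (Theorem~\ref{thm:fpt}).}
There is a deterministic $3$-approximation running in time
$2^{O(\tau^2\log\tau)}\poly(n)\le2^{2^{O(m)}}\poly(n)$.
\end{enumerate}
The randomized algorithms succeed with probability at least $1/2$, and this can be
amplified by repetition. Result (i) takes quasi-polynomial time for polylogarithmically
many colors, where the bound of~\cite{MNS26} is no better than exhaustive search. The
dependence on $m$ in (ii) is optimal up to the degree of the polynomial in the exponent.
Result (iii) improves both theorems of~\cite{MNS26}, in the factor and in the running
time. We do not obtain factor $3$ and time $2^{\poly(m)}\poly(n)$ with a single algorithm.

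\subsection{Prior and Related Work}

Already for one color, it is NP-hard to beat factor $2$~\cite{RRT94}. Moumoulidou et
al.~\cite{MMM21} introduced FMMD. For overlapping colors with lower quotas only, they
obtained a factor that is exponential in $m$. Addanki et al.~\cite{AMMM22} gave factor
$m+1$ for exact quotas, and introduced the linear program with one constraint per ball
that we use.

The closest work is that of Mahabadi et al.~\cite{MNS26}, whose $6$-approximation takes
time $2^{O(m2^m)}\poly(n)$ for exact quotas and $2^{2^{O(m^2)}}\poly(n)$ in general. Our
``moves'' are essentially their addition and deletion atoms, and
Section~\ref{sec:kernel} adapts their Steinitz and type-sparsification arguments.

Two other recent papers treat exact quotas. Ansari et al.~\cite{AAB26} obtain factor $4$
in polynomial time for constant $m$, and factor $2$ for $m=2$. Mestre, Trinh and
Wirth~\cite{MTW26} round the ball LP to factor $4$ in time $2^{O(k)}\poly(n)$, using
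Haxell's alternating trees~\cite{Hax95,Hax01}. They also obtain factor $2$ with
approximate lower quotas, by a concentration bound similar in spirit to the one in
Lemma~\ref{lem:step}. Section~\ref{sec:fpt} also builds on Haxell's argument. Performing
its exchanges in large batches is an idea from~\cite{AKS17,GH20}. Dissociated sets are a
standard tool of additive combinatorics~\cite{TV06}, and we use them to build an absorber
in the sense of~\cite{RRS06}.

\subsection{Technical Overview}

Each point has a $0/1$ label in dimension $m+1$, and we need a well-separated set whose
labels have a prescribed sum. The difficulty is that the smallest exchange that repairs a
given solution may have size exponential in $m$, so it cannot be enumerated.

\paragraph{A nearly exact solution.}
We express all labels as combinations of a few basic labels, with coefficients in
$\{0,\pm1\}$, and guess the coefficients of the optimal solution $S$. Rounding the ball LP
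in many small steps gives a set $T$ whose coefficients have error only
$\poly(m,\log n)$.

\paragraph{Absorbing the error or lowering the rank.}
Consider the moves that turn $T$ into $S$. If their vectors generate the basic labels many
times over, we guess $\poly(m,\log n)$ of them and use them to cancel the error. Otherwise
almost all of these vectors lie in a smaller span. Then each point of $T$ with a label
outside that span is, with few exceptions, close to a point of $S$. The region around
such points splits into isolated cells, which dynamic programming handles. The rest is an
instance whose labels have smaller rank. This gives (i), and a kernel then gives (ii).

\paragraph{Factor $3$ in fixed-parameter time.}
For (iii) we round a stronger LP by an alternating-tree search of depth $\tau$. Its
branching is the number of selected points that block a candidate. The sparsification
of~\cite{MNS26} bounds this number but loses a factor of $3$. We observe instead that if
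typical candidates have many blockers, then the balls of these blockers overlap. This
leaves much LP mass uncovered, so the blockers can be moved cheaply.

\section{Preliminaries}

\subsection{Balls and Packings}

Fix a radius $r>0$. Let $N[p]$ be the set of points at distance less than $r$ from $p$,
and let $N[A]=\bigcup_{p\in A}N[p]$. A set is \emph{separated} if its diversity is at
least $r$. For a function $f$ on points, we write $f(A)=\sum_{p\in A}f(p)$.

A \emph{packing} is a vector $x\ge0$ with $x(N[p])\le1$ for all $p$. It is \emph{strong}
if $x(N[p]\cup N[q])\le1$ whenever $q\in N[p]$. By the triangle inequality, $\mathbf 1_S$
is a packing if $\diver(S)\ge2r$, and a strong packing if $\diver(S)\ge3r$. Our algorithms
try each pairwise distance as $\OPT$ and keep the best feasible set found, so we treat
$\OPT$ as known.

\subsection{Labels}
\label{sec:labels}

In Section~\ref{sec:single}, a point $p$ has the \emph{label}
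$w(p)=(1,\mathbf 1_{\sigma(p)})\in\{0,1\}^{m+1}$. For each color $i$ we add $u_i-\ell_i$
dummy points with label $(0,e_i)$, at distance $\operatorname{diam}(X)$ from every other
point. A subset of $X$ is feasible exactly when it can be padded with dummies to have
label sum $b=(k,u)$, and padding does not change its diversity. So it suffices to find a
set $T$ with $w(T)=b$. In that section $n\ge 2$ bounds the number of points, including
dummies, and
\[
 \lambda=\lceil C(m+1)^2\ln n\rceil,\qquad \eps=\frac1{16\lambda},
\]
where $C$ is a sufficiently large absolute constant. Unmarked norms are $\ell_\infty$.

A family of integer vectors is \emph{dissociated} if its subfamilies have distinct sums.
Let $\langle A\rangle$ be the set of combinations of the vectors of $A$ with coefficients
in $\{0,\pm1\}$. If $A$ is a maximal dissociated subfamily of some family, then every
member of that family lies in $\langle A\rangle$. A dissociated family in
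$[-\lambda,\lambda]^{m+1}$ has fewer than $\lambda$ members, because
$2^\lambda>(2\lambda^2+1)^{m+1}$. The \emph{rank} $\rk(V)$ of a point set $V$ is the
largest size of a dissociated family of its labels. Thus $\rk(V)<\lambda$.

\section{Singly Exponential Time}
\label{sec:single}

\begin{theorem}
\label{thm:quasi}
General FMMD has a randomized $3$-approximation running in time $2^{\poly(m,\log n)}$.
\end{theorem}

\begin{theorem}
\label{thm:single}
General FMMD has a randomized $18$-approximation running in time $2^{\poly(m)}\poly(n)$.
\end{theorem}

Throughout this section, $V$ is a set of at most $n$ labeled points, and balls are taken
within $V$. We let $\phi:V\to\{0,\pm1\}^h$ denote any map with $h\le\lambda$, and write
$\phi(x)=\sum_px_p\phi(p)$.

\subsection{Moves}

Let $T\subseteq V$ be separated. For $p\in V$, the \emph{move} $+p$ removes $N[p]\cap T$
and inserts $p$. For $t\in T$, the move $-t$ removes $t$. We write $\phi(a)$ and $w(a)$
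for the change that a move $a$ makes to $\phi(T)$ and $w(T)$. Two distinct moves
\emph{conflict} if they remove a common point or insert points at distance less than $r$.
Applying a conflict-free set $F$ of moves gives a separated set $T\oplus F$, with
$\phi(T\oplus F)=\phi(T)+\phi(F)$, and likewise for $w$.

Call $T$ \emph{thin} if $|N[p]\cap T|<\lambda$ for all $p\in V$. In that case
$\|\phi(a)\|,\|w(a)\|\le\lambda$ for every move $a$. A packing $x$ assigns the weights
\[
 x(+p)=x_p,\qquad x(-t)=1-x(N[t]).
\]

\begin{lemma}
\label{lem:moves}
For every packing $x$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_ax(a)\phi(a)=\phi(x)-\phi(T)$;
\item if $T$ is thin, a move and the moves conflicting with it have total weight at most
$\lambda$;
\item a move of weight $1$ conflicts only with moves of weight $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moves that remove a given point of $T$ have total weight exactly $1$. The moves that
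insert a point of a given ball have total weight at most $1$. All three claims follow.
\end{proof}

If $\diver(S)\ge2r$, the \emph{moves of $S$} are those of weight $1$ under $\mathbf 1_S$,
namely $+s$ for $s\in S$ and $-t$ for $t\in T\setminus N[S]$. They are conflict-free, they
turn $T$ into $S$, and each point of $T$ is removed by exactly one of them.

\subsection{A Nearly Exact Solution}

We use the following Chernoff bound. If $Y$ is a sum of independent $[0,1]$-valued
variables with mean $\mu$, then $\mathbb E e^{Y}\le e^{2\mu}$, and so
\begin{equation}
\label{eq:chernoff}
 \Pr[Y>2\mu+t]\le e^{-t}.
\end{equation}

\begin{lemma}
\label{lem:step}
Let $T$ be thin, let $x$ be a packing, and let $0\le y_a\le x(a)$ for every move $a$. Mark
each move $a$ independently with probability $y_a/(4\lambda)$. With probability at least
$1-e^{-\lambda}$, we can find in polynomial time a conflict-free set $F$ of marked moves
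with
\[
 \Bigl\|\phi(F)-\eps\sum_ay_a\phi(a)\Bigr\|\le\lambda^4 .
\]
\end{lemma}

\begin{proof}
Put $z_a=y_a/(4\lambda)$ and $v=\eps\sum_ay_a\phi(a)$. Fix an order on the moves, and call
a move \emph{open} if it conflicts with no earlier marked move. Let $M$ be the set of
marked moves, and $F'$ the set of marked open moves. Then $F'$ is conflict-free.

\paragraph{One function.}
Let $g$ map moves to $[0,1]$, and put $\mu=\sum_az_ag(a)$. Let $\kappa(a)$ be the sum of
$z_{a'}g(a')$ over the moves $a'$ conflicting with $a$. By Lemma~\ref{lem:moves}(ii),
$\kappa(a)\le1/4$ and $\sum_az_a\kappa(a)\le\mu/4$. By \eqref{eq:chernoff}, with
probability at least $1-e^{-t}$,
\[
 Y:=\sum_{a\text{ open}}z_ag(a)\ \ge\ \mu-\kappa(M)\ \ge\ \mu/2-t .
\]
Reveal the marks in order. Since $e^{-g}\le1-g/2$ on $[0,1]$, each open move multiplies
$e^{Y/2-g(F')}$ by a factor of conditional mean at most $1$. Hence $g(F')\ge Y/2-t$ with
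probability at least $1-e^{-t}$. Together, $g(F')\ge\mu/4-2t$ with probability at least
$1-2e^{-t}$.

\paragraph{All directions.}
The unit $\ell_1$-ball of $\mathbb R^h$ has a $(1/n)$-net in $\ell_1$ of size at most
$(3n)^h\le e^{\lambda^2/2}$. For each $\theta$ in the net, apply the bound with
$t=\lambda^2$ and $g(a)=(\theta\cdot\phi(a))_+/\lambda$. As $z_a/4=\eps y_a$, with
probability at least $1-e^{-\lambda}$ every such $\theta$ satisfies
\[
 \sum_{a\in F'}(\theta\cdot\phi(a))_+\ \ge\ \theta\cdot v-2\lambda^3 .
\]
There are at most $2n$ moves, so each side changes by at most $2\lambda$ when $\theta$
moves by $1/n$. Thus the inequality holds for all $\|\theta\|_1\le1$ with $3\lambda^3$ in
place of $2\lambda^3$. Its left side is the support function of
$\{\sum_{a\in F'}\xi_a\phi(a):\xi\in[0,1]^{F'}\}$. By the separation theorem, this set
contains a point within distance $3\lambda^3$ of $v$.

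Find such a point by linear programming, and represent it by a vertex $\xi$, which has at
most $h$ fractional coordinates. Let $F=\{a:\xi_a=1\}$. Dropping the fractional
coordinates adds an error of at most $h\lambda\le\lambda^2$.
\end{proof}

\begin{lemma}
\label{lem:near}
Given a packing $x$, with probability at least $1-e^{-\lambda/3}$ we can find in
polynomial time a thin separated set $T$ with $\|\phi(T)-\phi(x)\|\le\lambda^6$.
\end{lemma}

\begin{proof}
Start from $T=\varnothing$ and perform $s=\lceil16\lambda\ln n\rceil$ steps. Each step
applies Lemma~\ref{lem:step} with $y_a=x(a)$ and replaces $T$ by $T\oplus F$.

In every step, $+p$ is marked with probability $x_p/(4\lambda)$, whatever $T$ is. The
expected total number of marks on the points of a ball is therefore at most
$s/(4\lambda)\le4\ln n+1$. By \eqref{eq:chernoff}, with probability at least
$1-ne^{-\lambda/2}$ each ball receives fewer than $\lambda$ marks, and then $T$ is thin
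throughout.

By Lemma~\ref{lem:moves}(i), a successful step multiplies the error $\phi(x)-\phi(T)$ by
$1-\eps$ and adds a vector of norm at most $\lambda^4$. The error starts with norm at most
$n$, so it ends with norm at most $1+\lambda^4/\eps\le\lambda^6$. The failure probability
is at most $se^{-\lambda}+ne^{-\lambda/2}\le e^{-\lambda/3}$.
\end{proof}

\subsection{An Absorber}
\label{sec:absorber}

Choose a dissociated family $w_1,\ldots,w_h$ of labels of $V$ with $h=\rk(V)$, and put
$\pi z=\sum_iz_iw_i$ for $z\in\Z^h$. By maximality, we can choose
$\phi:V\to\{0,\pm1\}^h$ with $\pi\phi(p)=w(p)$ for all $p$.

Let $T$ be thin, let $\diver(S)\ge2r$, and put $R=\lambda^{13}$. Peel \emph{layers}
$A_1,\ldots,A_{R+1}$ from the moves of $S$. The layer $A_j$ is a maximal set of moves of
$S$, outside the earlier layers, whose vectors $w(a)$ form a dissociated family. Put
\[
 A=A_1\cup\cdots\cup A_R,\qquad L=\{w(a):a\in A_{R+1}\}.
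\]
Each layer has fewer than $\lambda$ moves. By maximality, every move of $S$ outside $A$
has its vector in $\langle L\rangle$. Also, for each $v\in L$ and $j\le R$, there are
disjoint $P,Q\subseteq A_j$ with $w(P)-w(Q)=v$.

\begin{lemma}
\label{lem:absorber}
Suppose that each $w_i$ is an integer combination of $L$ with coefficients at most
$\lambda^2$ in absolute value. Then for every $z\in\Z^h$ with
$\|z-\eps\phi(A)\|\le\lambda^7$, some $A'\subseteq A$ has $w(A')=\pi z$.
\end{lemma}

\begin{proof}
Assign $\lambda^{12}$ of the first $R$ layers to each $v\in L$, using no layer twice. In a
layer $A_j$ assigned to $v$, fix disjoint $P_j,Q_j$ with $w(P_j)-w(Q_j)=v$.

Consider the following random subset of $A$. For each assigned layer, choose $P_j$, $Q_j$
or nothing, with probabilities $\eps,\eps,1-2\eps$. Choose each move of $A$ outside all
the $P_j$ and $Q_j$ with probability $\eps$. Record the $\phi$-value of the subset and,
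for each $v\in L$, two counters: the number of its layers that chose $P_j$, and the number
that chose $Q_j$. The expected $\phi$-value is $\eps\phi(A)$, and each counter has
expectation $\eps\lambda^{12}$.

The record has at most $3\lambda$ coordinates. The Shapley--Folkman lemma~\cite{Sta69}
says that a point in a sum of convex hulls of finite sets in $\mathbb R^{q}$ is a sum of
points of these hulls, all but $q$ of which belong to the sets themselves. So we can make
all but $3\lambda$ choices deterministic without changing the expected record. Choose
nothing in the remaining ones. This gives $A_0\subseteq A$ with
$\|\phi(A_0)-\eps\phi(A)\|\le3\lambda^3$, in which every counter is at least
$\eps\lambda^{12}-3\lambda\ge2\lambda^{10}$.

Now $z-\phi(A_0)$ is an integer vector of norm at most $2\lambda^7$. Hence $\pi z-w(A_0)$
is an integer combination of $L$ with coefficients at most
$h\cdot2\lambda^7\cdot\lambda^2\le2\lambda^{10}$ in absolute value. Switching a layer
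assigned to $v$ from $Q_j$ to $P_j$ adds $v$, and the opposite switch subtracts $v$. The
counters are large enough to realize the combination.
\end{proof}

\subsection{Finding an Exact Solution}

\begin{lemma}
\label{lem:exact}
Suppose that some $S\subseteq V$ has $\diver(S)\ge3r$ and $w(S)=b$. Then, with probability
at least $2/3$, we can find a separated set in $V$ with label sum $b$ in time
$2^{\poly(m,\log n)}$.
\end{lemma}

\begin{proof}
The algorithm is recursive and makes guesses. It tries every value of each guess, abandons
a branch when a step cannot be carried out, and checks its output. We follow the branch on
which all guesses are correct. If $\rk(V)=0$, all labels vanish and we return
$\varnothing$.

Otherwise compute $\phi$ and $\pi$ as in Section~\ref{sec:absorber}, by exhaustive search.
Guess $\beta=\phi(S)$, and find a packing $x$ with $\phi(x)=\beta$ by linear programming.
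Lemma~\ref{lem:near} gives a thin separated set $T$ such that $e=\beta-\phi(T)$ has norm
at most $\lambda^6$. Guess the sets $A$ and $L$ defined by $T$ and $S$.

\paragraph{Splitting the instance.}
Let $S_A$ and $T_A$ be the sets of points inserted and removed by the moves of $A$. Call
$t\in T\setminus T_A$ an \emph{anchor} if $w(t)\notin\langle L\rangle$. The move of $S$
that removes an anchor $t$ is not in $A$, so its vector lies in $\langle L\rangle$. It is
therefore not $-t$, and so $N[t]$ contains a point of $S$.

Discard every point $p$ that satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $p\in N[S_A]$ or $p\in N[T_A]$;
\item $w(+p)\notin\langle L\rangle$;
\item $p\in N[N[t]]\setminus N[t]$ for some anchor $t$.
\end{enumerate}
No point of $S\setminus S_A$ is discarded. For (a), this holds because the moves of $S$
are conflict-free, and for (b) by the choice of $L$. A point satisfying (c) is within
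distance less than $3r$ of the point of $S$ in $N[t]$, and is different from it.

Group the remaining points $p$ by the set of anchors in $N[p]$. Let $V_0$ be the group
with no anchor, and call the other groups \emph{cells}. By (c), two remaining points at
distance less than $r$ have the same anchors. So different groups are at distance at least
$r$. Each cell lies in a ball and hence contains at most one point of $S$.

For $p\in V_0$, we have
\[
 w(p)=w(+p)+\sum_{t\in N[p]\cap T}w(t).
\]
No $t$ in this sum is an anchor or lies in $T_A$. Thus $w(p)$ is a sum of at most
$\lambda$ elements of $\langle L\rangle$.

\paragraph{Case 1: $\rk(V_0)<\rk(V)$.}
Guess $b_0=w(S\cap V_0)$, and recursively find a separated subset of $V_0$ with label sum
$b_0$. By dynamic programming over partial sums, choose at most one point from each cell
so that the labels sum to $b-w(S_A)-b_0$. The points of $S$ in the cells show that this is
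possible. These two sets together with $S_A$ form a separated set with label sum $b$.

\paragraph{Case 2: $\rk(V_0)=\rk(V)$.}
A largest dissociated family of labels of $V_0$ is then maximal among the labels of $V$.
So each $w_i$ is a $\{0,\pm1\}$-combination of fewer than $\lambda$ labels of $V_0$, and
the hypothesis of Lemma~\ref{lem:absorber} holds.

Find a packing $x'$ with $\phi(x')=\beta$ that gives weight $1$ to every move of $A$. This
linear program is feasible because $\mathbf 1_S$ satisfies it. Apply Lemma~\ref{lem:step}
with $y_a=0$ for $a\in A$ and $y_a=x'(a)$ otherwise. By Lemma~\ref{lem:moves}, we obtain a
set $F$, disjoint from $A$, such that $F\cup A$ is conflict-free and
\[
 \|\phi(F)-\eps(e-\phi(A))\|\le\lambda^4 .
\]
The integer vector $z=e-\phi(F)$ then satisfies
$\|z-\eps\phi(A)\|\le\|e\|+\lambda^4\le\lambda^7$. By Lemma~\ref{lem:absorber}, some
$A'\subseteq A$ has $w(A')=\pi z=b-w(T)-w(F)$. Find it by trying all subsets of $A$, and
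return $T\oplus(F\cup A')$.

\paragraph{Running time.}
The rank drops at every recursive call, so there are at most $\lambda$ levels. On each
level, the guesses and the exhaustive searches have $n^{\poly(\lambda)}$ possibilities,
because $|A|\le\lambda^{14}$. The total time is therefore
$n^{\poly(\lambda)}=2^{\poly(m,\log n)}$. The correct branch fails with probability at
most $2\lambda e^{-\lambda/3}\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Apply Lemma~\ref{lem:exact} with $r=\OPT/3$ to the instance of Section~\ref{sec:labels}.
\end{proof}

\subsection{A Kernel}
\label{sec:kernel}

We now shrink the instance before applying Lemma~\ref{lem:exact}. We use the Steinitz
lemma in the form of Grinberg and Sevast'yanov~\cite{GS80}: vectors in $\mathbb R^q$ with
sum zero and norms at most $K$ can be ordered so that all partial sums have norm at most
$qK$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
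Put $r=\OPT/6$. As in~\cite{MMM21,MNS26}, keep for each label a maximal set of points at
pairwise distance at least $2r$, and let $V$ be the set of kept points. Moving each point
of an optimal solution by less than $2r$, to a kept point with the same label, gives
$S\subseteq V$ with $w(S)=b$ and $\diver(S)\ge2r$. Every ball contains at most $2^{m+1}$
points of $V$.

Find a packing $x$ with $w(x)=b$. Lemma~\ref{lem:near} with $\phi=w$ gives a thin
separated set $T$ such that $e=b-w(T)$ has norm at most $\lambda^6$.

The vectors of the moves of $S$ sum to $e$. Let $F$ be a minimal set of these moves with
$w(F)=e$. We claim that $|F|<s:=(2(m+1)\lambda^6+1)^{m+1}$. Otherwise, order the vectors
of $F$ and the vector $-e$ by the Steinitz lemma. Two partial sums coincide, which splits
the family into two nonempty parts with sum zero. Deleting the part that does not contain
$-e$ contradicts minimality.

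Each move equals or conflicts with at most $\Delta=\lambda2^{m+2}$ moves. For each vector
in $[-\lambda,\lambda]^{m+1}$, retain $s\Delta$ moves with that vector, or all of them if
there are fewer. A move of $F$ that is not retained can be replaced by a retained move
with the same vector, since the other moves of $F$ rule out fewer than $s\Delta$ choices.
So we may assume that the conflict-free set $F$ consists of retained moves.

Let $V'$ be the set of points inserted or removed by retained moves, and put
$T'=T\setminus V'$. Then $|V'|\le\lambda^{O(m)}$, and $T'$ is at distance at least $r$
from $V'$. Moreover $T\oplus F=T'\cup S'$, where $S'\subseteq V'$ has diversity at least
$r$ and label sum $b-w(T')$. Apply Lemma~\ref{lem:exact} to $V'$, with radius $r/3$, this
label sum, and $n$ replaced by $\max\{|V'|,2\}$. Adding $T'$ to the result gives a set
with label sum $b$ and diversity at least $\OPT/18$.

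The success probability is at least $2/3-e^{-\lambda/3}\ge1/2$. Since
$\log|V'|\le\poly(m,\log\log n)$, the last step takes time $2^{(m\log\log n)^{c}}$ for
some constant $c$. This is at most
$2^{m^{2c}}\cdot2^{(\log\log n)^{2c}}\le2^{\poly(m)}\poly(n)$.
\end{proof}

\section{Factor 3 in Fixed-Parameter Time}
\label{sec:fpt}

\begin{theorem}
\label{thm:fpt}
General FMMD has a deterministic $3$-approximation running in time
$2^{O(\tau^2\log\tau)}\poly(n)$.
\end{theorem}

We return to the original set $X$, without dummies. Let $X_1,\ldots,X_\tau$ be its classes
of points with equal profile. Fix a strong packing $x$ for which every $c_i=x(X_i)$ is an
integer. Our aim is a separated set with exactly $c_i$ points in each $X_i$. For
$J\subseteq[\tau]$, write $X_J=\bigcup_{i\in J}X_i$, $c(J)=\sum_{i\in J}c_i$ and
$T_J=T\cap X_J$. The \emph{blockers} of $p$ in $T$ are the points of $N[p]\cap T$.

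\subsection{States}

\begin{definition}[State]
A \emph{state} is a triple $(T,J,Z)$, where $T$ is separated, $|T_i|\le c_i$ for all $i$,
$\varnothing\ne J\subseteq[\tau]$, and $N[T_J]\subseteq Z\subseteq X$. Its \emph{margin}
is $c(J)-x(Z)$. An \emph{update} is a separated set $T'$ such that $T'_J=T_J$,
$|T'_i|=|T_i|$ for all $i$, and $T'\setminus T$ avoids $Z$. A point is \emph{free} for
$T'$ if it lies in $X_J\setminus(Z\cup N[T'])$.
\end{definition}

The margin is a lower bound on $x(X_J\setminus Z)$, and it does not change when $T$ is
replaced by an update. Updates compose, and an update for larger sets $J$ and $Z$ is also
an update for the original ones. Points of $X_J\setminus Z$ have no blockers in $T_J$.

\begin{lemma}
\label{lem:margin}
Let $(T,J,Z)$ be a state with margin $\mu$. Let $I\subseteq[\tau]\setminus J$,
$P\subseteq X$ and $0\le y\le x$. Then $(T,\,J\cup I,\,Z\cup N[P]\cup N[T_I])$ is a state
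with margin at least
\[
 \mu-|P|+\max\Bigl\{0,\ \sum_py_p|N[p]\cap T_I|-y(X)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $n_p=|N[p]\cap T_I|$. Since $\sum_px_pn_p=\sum_{t\in T_I}x(N[t])\le c(I)$, we have
\[
 c(I)-x(N[T_I])\ \ge\ \sum_px_p(n_p-1)_+\ \ge\ \sum_py_p(n_p-1)_+ .
\]
The last sum is at least the maximum in the statement. Also $x(N[P])\le|P|$.
\end{proof}

\subsection{Many Free Points at Once}

A large margin lets us find a batch of free points while inserting only points of small
cost. Put $\Gamma_h=4(20\tau^2)^h$.

\begin{lemma}
\label{lem:bulk}
Let $f\ge0$ satisfy $\sum_px_pf(p)\le1$. Let $(T,J,Z)$ be a state with margin at least
$E$, put $h=\tau-|J|$, and let $q$ be an integer with $1\le q\le E/\Gamma_h$. In time
$h!\poly(n)$ we can find an update $T'$ and a separated set $Q$ of $q$ points free for
$T'$, with
\[
 f(T'\setminus T)+f(Q)\le\Gamma_hq/E .
\]
\end{lemma}

\begin{proof}
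We use induction on $h$. Restrict $x$ to $X_J\setminus Z$ and scale it down to a vector
$y$ of total mass $E$. For $i\notin J$, let $o_i=\sum_py_p|N[p]\cap T_i|$. Call
$p\in X_J\setminus Z$ \emph{typical} if $f(p)\le4/E$ and $|N[p]\cap T_i|\le4\tau o_i/E$
for all $i\notin J$. By Markov's inequality, the typical points have $y$-mass at least
$E/2$. A ball has $y$-mass at most $1$ and $q\le E/4$, so we can greedily choose a
separated set $P$ of $q$ typical points. It satisfies $f(P)\le4q/E$.

We now remove the blockers of $P$. We maintain an update $\tilde T$ of
$(T,J,Z\cup N[P])$, starting with $\tilde T=T$. Let $I$ be the set of classes that meet
$\tilde T\cap N[P]$, so that $I\cap J=\varnothing$. We also maintain $\tilde T_I=T_I$. If
$I=\varnothing$, return $\tilde T$ and $P$.

Otherwise put
\[
 n_i=|T_i\cap N[P]|,\qquad o=\sum_{i\in I}o_i,\qquad
 q'=q+\sum_{i\in I}n_i,\qquad E'=\max\{E,o\}/2 .
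\]
By Lemma~\ref{lem:margin}, the state $(\tilde T,\,J\cup I,\,Z\cup N[P]\cup N[T_I])$ has
margin at least $\max\{E,o\}-q\ge E'$. Typicality gives $q'\le q+4\tau qo/E$, so
$q'/E'\le10\tau q/E$. Hence
\[
 \Gamma_{h-|I|}\,q'/E'\le\Gamma_hq/(2\tau E)\le1,
\]
and induction gives an update $\hat T$ of this state and $q'$ separated free points.

If $q$ of these points lie in $X_J$, return them with $\hat T$. Otherwise, for some
$i\in I$, at least $n_i$ of them lie in $X_i$. In $\hat T$, replace the points of
$T_i\cap N[P]$ by $n_i$ of these, and let the result be the new $\tilde T$. All inserted
points avoid $N[P]$. So $I$ loses $i$ and gains nothing, and the invariants persist.

There are at most $h$ recursive calls, which gives the running time. Every point of
$(T'\setminus T)\cup Q$ lies in $P$ or was produced by a recursive call. The total cost is
therefore at most $4q/E+h\Gamma_hq/(2\tau E)\le\Gamma_hq/E$.
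\end{proof}

\subsection{A Candidate with Few Blockers}

Put $\Gamma=\Gamma_\tau$, $B_0=10\tau^2\Gamma$ and $B=\tau^2B_0$.

\begin{lemma}
\label{lem:clean}
Given a state $(T,J,Z)$ with margin at least $1$, in time $\tau!\poly(n)$ we can find an
update $T'$ and a point of $X_J\setminus Z$ with at most $B$ blockers in $T'$.
\end{lemma}

\begin{proof}
Restrict $x$ to $X_J\setminus Z$ and scale it down to a probability vector $y$. Put
$f(p)=y(N[p])$. Then $\sum_px_pf(p)=\sum_py_px(N[p])\le1$, and $f(T_i)$ is the expected
number of blockers in $T_i$ of a point drawn from $y$. We update $T$ in rounds, using
$f(T)\in[0,n]$ as a potential.

At the start of a round, let $\beta_i=f(T_i)$. Choose $p$ in the support of $y$ with
$|N[p]\cap T_i|\le\tau\beta_i$ for all $i$. Such a point exists because the sum of
$|N[p]\cap T_i|/\beta_i$, over the classes with $\beta_i>0$, has mean at most $\tau$. Call
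$i$ \emph{heavy} if $\beta_i\ge B_0$. While $p$ has a blocker $t$ in a heavy class $i$, do
the following.
\begin{itemize}
\item If now $f(T_i)<\beta_i/2$, end the round and start a new one.
\item Otherwise, by Lemma~\ref{lem:margin}, the state
$(T,\,J\cup\{i\},\,Z\cup N[p]\cup N[T_i])$ has margin at least
$f(T_i)-1\ge\beta_i/4\ge\Gamma$. Apply Lemma~\ref{lem:bulk} with $q=1$ and $E=\beta_i/4$
to get an update $T'$ and a free point $v$. If $v\in X_J$, return $T'$ and $v$, which has
no blockers. If $v\in X_i$, replace $T$ by $(T'\setminus\{t\})\cup\{v\}$.
\end{itemize}
Each replacement removes a blocker of $p$ and creates none. If $p$ has no blockers left in
heavy classes, it has at most $\tau\cdot\tau B_0=B$ blockers, and we return $T$ and $p$.

It remains to bound the number of rounds. In one round, a heavy class $i$ accounts for at
most $\tau\beta_i$ replacements, and each inserts points of total cost at most
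$4\Gamma/\beta_i$. So the round inserts cost at most $4\tau^2\Gamma$. If the round ends
early, the points that it removed from some heavy class have cost more than
$B_0/2=5\tau^2\Gamma$. Thus $f(T)$ drops by at least $1$. There are at most $n+1$ rounds,
each with at most $n$ replacements.
\end{proof}

\subsection{Finding a Free Point}

\begin{lemma}
\label{lem:free}
Given a state $(T,J,Z)$ with margin at least $1$, we can find an update and a point free
for it in time $B^{\tau}\tau!\poly(n)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:clean} to update $T$ and find $p\in X_J\setminus Z$ with at most $B$
blockers. Suppose $p$ has a blocker $t\in T_i$. Then $i\notin J$, and since $x$ is strong,
\[
 x(N[p]\cup N[T_i])\le x(N[p]\cup N[t])+|T_i|-1\le c_i .
\]
So the state $(T,\,J\cup\{i\},\,Z\cup N[p]\cup N[T_i])$ also has margin at least $1$.
Recurse on it to get an update $T'$ and a free point $v$. If $v\in X_J$, return $T'$ and
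$v$. Otherwise replace $T$ by the update $(T'\setminus\{t\})\cup\{v\}$, in which $p$ has
fewer blockers, and repeat. When $p$ has no blockers, return $T$ and $p$.

Each call makes at most $B$ recursive calls, and $J$ grows with each, so the depth is less
than $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Put $r=\OPT/3$, and let $\sigma_j$ be the profile of the class $X_j$. We look for a strong
packing $x$ and integers $c_1,\ldots,c_\tau$ with
\[
 x(X_j)=c_j\quad(j\in[\tau]),\qquad\sum_jc_j=k,\qquad
 \ell_i\le\sum_{j:\,i\in\sigma_j}c_j\le u_i\quad(i\in[m]).
\]
The indicator vector of an optimal solution satisfies these constraints. This
mixed-integer linear program has $\tau$ integer variables, so the Lenstra--Kannan
algorithm~\cite{Len83,Kan87} solves it in time $\tau^{O(\tau)}$ times a polynomial in its
size.

Start from $T=\varnothing$. While $|T_j|<c_j$ for some $j$, the state $(T,\{j\},N[T_j])$
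has margin at least $c_j-|T_j|\ge1$. Apply Lemma~\ref{lem:free}, replace $T$ by the
update, and add the free point. After $k$ iterations, $T$ is separated and has $c_j$
points in each class, so it is feasible. Since $B=(2\tau)^{O(\tau)}$, the running time is
as claimed.
\end{proof}

\section{Discussion}

The natural goal is a single algorithm with factor $3$, or even the optimal factor $2$,
and running time $2^{\poly(m)}\poly(n)$. We fall short of it in two ways. First, the
kernel of Section~\ref{sec:kernel} loses a factor of $6$, and without it the guesses in
Lemma~\ref{lem:exact} cost quasi-polynomial time. Second, both of our methods use the
factor $3$ in an essential way: to isolate the cells in Lemma~\ref{lem:exact}, and to pay
for a candidate and one of its blockers with a single unit of mass in
Lemma~\ref{lem:free}. We do not know whether a factor below $3$ is possible in time
$f(m)\poly(n)$.

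We have not tried to optimize the polynomials in the exponents of
Theorems~\ref{thm:quasi} and~\ref{thm:single}, and their degrees are large.

\section*{AI Disclosure}
The results and text of this paper were produced by an AI system.

\begin{thebibliography}{AMMM22}

\bibitem[AAB$^+$26]{AAB26}
M.~Ansari, S.~Azizeddin, A.~Bandari, P.~Mahmoudkhan, and H.~Zarabi-Zadeh.
Fair diversity maximization via local search. arXiv:2610.04404, 2026.

\bibitem[AKS17]{AKS17}
C.~Annamalai, C.~Kalaitzis, and O.~Svensson.
Combinatorial algorithm for restricted max-min fair allocation.
\emph{ACM Trans. Algorithms}, 13(3):37, 2017.

\bibitem[AMMM22]{AMMM22}
R.~Addanki, A.~McGregor, A.~Meliou, and Z.~Moumoulidou.
Improved approximation and scalability for fair max-min diversification.
In \emph{ICDT}, 2022.

\bibitem[GH20]{GH20}
A.~Graf and P.~Haxell. Finding independent transversals efficiently.
\emph{Combin. Probab. Comput.}, 29(5):780--806, 2020.

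\bibitem[GS80]{GS80}
V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant.
\emph{Funct. Anal. Appl.}, 14(2):125--126, 1980.

\bibitem[Hax95]{Hax95}
P.~E. Haxell. A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11(3):245--248, 1995.

\bibitem[Hax01]{Hax01}
P.~E. Haxell. A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63(4):512--530, 2001.

\bibitem[Kan87]{Kan87}
R.~Kannan. Minkowski's convex body theorem and integer programming.
\emph{Math. Oper. Res.}, 12(3):415--440, 1987.

\bibitem[Len83]{Len83}
H.~W. Lenstra, Jr. Integer programming with a fixed number of variables.
\emph{Math. Oper. Res.}, 8(4):538--548, 1983.

\bibitem[MMM21]{MMM21}
Z.~Moumoulidou, A.~McGregor, and A.~Meliou.
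Diverse data selection under fairness constraints. In \emph{ICDT}, 2021.

\bibitem[MNS26]{MNS26}
S.~Mahabadi, S.~Narayanan, and V.~Sivashankar.
Local search for fair max-min diversification. arXiv:2609.36513, 2026.

\bibitem[MTW26]{MTW26}
J.~Mestre, L.~K. Trinh, and A.~Wirth.
Rounding the ball LP for fair max-min diversification. arXiv:2609.34269, 2026.

\bibitem[RRS06]{RRS06}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combin. Probab. Comput.}, 15(1--2):229--251, 2006.

\bibitem[RRT94]{RRT94}
S.~S. Ravi, D.~J. Rosenkrantz, and G.~K. Tayi.
Heuristic and special case algorithms for dispersion problems.
\emph{Oper. Res.}, 42(2):299--310, 1994.

\bibitem[Sta69]{Sta69}
R.~M. Starr. Quasi-equilibria in markets with non-convex preferences.
\emph{Econometrica}, 37(1):25--38, 1969.

\bibitem[TV06]{TV06}
T.~Tao and V.~H. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

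\end{thebibliography}

\end{document}
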